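# Newman's criterion in several variables and composition operators on the Wiener–Dirichlet algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Dirichlet polynomials induce bounded composition operators on the algebra of absolutely convergent Dirichlet series. The criterion is a local inequality at the boundary contact points of the symbol, and it applies to all symbols in finitely many primes that are analytic across the boundary. When it fails, $\|n^{-\phi}\|\ge c\log\log n$, and this rate is optimal. The main step is a characterization of the power-bounded real-analytic elements of the Wiener algebra $A(\mathbb T^d)$, which extends the theorems of Thomée and Newman from $d=1$ to every dimension. We also construct a bounded, noncompact composition operator whose symbol maps into a smaller half-plane.

## 1. Introduction

Let $\mathcal A^+$ be the algebra of Dirichlet series $\sum a_nn^{-s}$ with norm $\sum|a_n|<\infty$, and let $\mathbb C_\delta=\{\operatorname{Re}s>\delta\}$. The symbol of a composition operator $C_\phi f=f\circ\phi$ on $\mathcal A^+$ has the form $\phi(s)=c_0s+\sum c_nn^{-s}$ with $c_0\in\mathbb N_0$ [GH]. We assume that $\phi$ is nonconstant.

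For $F$ on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, write $\|F\|_A=\sum|\widehat F(k)|$. The algebra of absolutely convergent power series in $d$ variables is denoted by $A^+(\mathbb T^d)$.

### Previous results

The basic theorem is due to Bayart, Finet, Li and Queffélec [BFLQ, Theorem 2.3; Theorem 3 in the arXiv version].

**Theorem 0.** *The operator $C_\phi$ is bounded on $\mathcal A^+$ if and only if $\sup_n\|n^{-\phi}\|<\infty$, and compact if and only if $\|n^{-\phi}\|\to0$. If $\sum|c_n|<\infty$, it is compact if and only if $\phi(\mathbb C_0)\subset\mathbb C_\delta$ for some $\delta>0$.*

This gives a geometric test for compactness, but none for boundedness. In [BFLQ], boundedness is decided for symbols with multiplicatively independent frequencies and for certain quadratic polynomials in $r^{-s}$. Li, Queffélec and Rodríguez-Piazza [LQR] later showed that boundedness does not imply $\sum|c_n|<\infty$, and that $\phi(\mathbb C_0)\subset\mathbb C_\delta$ does not imply boundedness.

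For symbols in $d$ primes, the problem is to decide when $\sup_n\|F^n\|_A<\infty$. This is also the problem of maximum-norm stability for scalar finite difference schemes.

- For $d=1$, it was solved by Thomée [T] for trigonometric polynomials, and by Newman [N] for analytic symbols on the disc, in terms of "ordinary points".
- For $d\ge2$, Randles and Saloff-Coste [RSC] proved a sufficient condition: all maximum points of $|F|$ are of *positive homogeneous type*. Such points are necessarily isolated. Their theorem extends results of Fedoryuk [F], which I cite through [RSC].
- Alves, Randles and Valdovinos [ARV] recently obtained sharp pointwise estimates under the same hypothesis.

To my knowledge, no necessary and sufficient condition was known for $d\ge2$, even for polynomials.

### New results

Throughout, a *germ* is a complex-valued real-analytic function $g$ near $0\in\mathbb R^d$ with $\operatorname{Re}g\ge0$ and $g(x)=O(|x|^2)$. Following Newman's terminology, we call $g$ **ordinary** if, for some $C$,
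$$
|g(x+y)|\le C\big(\operatorname{Re}g(x)+\operatorname{Re}g(y)\big)\qquad\text{for all }x,y\text{ near }0. \tag{1}
$$
Proposition 4 translates this into a condition on the Taylor series of $g$.

**Theorem 1.** *Let $\phi(s)=c_0s+\Phi(p_1^{-s},\dots,p_d^{-s})$, where the $p_j$ are distinct primes and $\Phi$ is holomorphic near $\overline{\mathbb D}^d$, for instance a polynomial. Put $G(\theta)=\Phi(e^{i\theta_1},\dots,e^{i\theta_d})$. The following are equivalent.*

1. *$C_\phi$ is bounded on $\mathcal A^+$.*
2. *$\operatorname{Re}G\ge0$, and at every zero $\theta$ of $\operatorname{Re}G$ the germ $G(\theta+x)-G(\theta)-\nabla G(\theta)\cdot x$ is ordinary.*
3. *$\liminf_{n\to\infty}\|n^{-\phi}\|/\log\log n=0$.*

*The rate in 3 is optimal: $\|n^{-\phi_*}\|\asymp\log\log n$ for*
$$
\phi_*(s)=1-30^{-s}+\tfrac1{16}\,5^{-s}(1-2^{-s})^2(1-3^{-s})^2 .
$$

The criterion is effective: boundedness is decidable for Dirichlet polynomials with algebraic coefficients (Corollary 5).

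We deduce Theorem 1 from the following solution of the stability problem. If $F$ is real-analytic, $|F|\le1$ and $|F(\theta)|=1$, there are a unique $\omega\in\mathbb R^d$ and a unique germ $g_\theta$ such that
$$
F(\theta+x)=F(\theta)\,e^{i\omega\cdot x-g_\theta(x)}\qquad\text{near }x=0. \tag{2}
$$

**Theorem 2.** *Let $F$ be real-analytic on $\mathbb T^d$. Then $\sup_n\|F^n\|_A<\infty$ if and only if $|F|\le1$ and $g_\theta$ is ordinary at every point where $|F(\theta)|=1$. Otherwise $\|F^n\|_A\ge c\log n$ for some $c>0$ and all large $n$. For $d\ge2$ the order $\log n$ is attained.*

In particular, the Randles–Saloff-Coste condition is necessary when $\{|F|=1\}$ is finite. Theorem 2 also covers nonisolated maxima. Applied to each component of the symbol, it characterizes the bounded composition operators on $A^+(\mathbb T^d)$ with symbols holomorphic near $\overline{\mathbb D}^d$.

Our next result shows that the hypothesis $\sum|c_n|<\infty$ in Theorem 0 cannot be replaced by boundedness of $C_\phi$.

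**Theorem 3.** *There is a symbol $\phi$, involving only the primes $2,3,5$, such that $\phi(\mathbb C_0)\subset\mathbb C_2$ and $C_\phi$ is bounded but not compact on $\mathcal A^+$.*

Section 7 gives a short answer to the question on automorphisms left open in [BFLQ]. I do not obtain a geometric boundedness criterion for symbols in infinitely many primes. Section 5 shows that (1) is not sufficient there.

## 2. The structure of ordinary germs

Fix linear coordinates $x=(x',x'')\in\mathbb R^k\times\mathbb R^{d-k}$ and weights $w_1,\dots,w_k>0$, with $w_j=0$ for $j>k$. The monomial $x^\alpha$ has weight $w\cdot\alpha$. Put
$$
\delta_rx=(r^{w_j}x_j)_j,\qquad \rho(x)=\sum_{j\le k}|x_j|^{1/w_j},
$$
so that $\rho(\delta_rx)=r\rho(x)$.

If every Taylor monomial of an analytic function $h$ has weight at least $a>0$, then
$$
|h|\le C\rho^a\quad\text{near }0. \tag{3}
$$
To see this, expand $h$ in $x'$ to a high finite order, with coefficients analytic in $x''$, and use $|x'^\alpha|\le\rho^{w\cdot\alpha}$.

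Call $w\in(0,\frac12]^d$ *admissible* for a germ $g$, in given linear coordinates, if all monomials of $g$ have weight at least $1$. The *principal part* $P$ is the sum of the terms of weight exactly $1$. It is a polynomial with $P(\delta_rx)=rP(x)$. The set of weights of monomials is discrete, so (3) gives $\eta>0$ with
$$
|g-P|\le C\rho^{1+\eta}\quad\text{near }0. \tag{4}
$$
Hence $P(x)=\lim_{n\to\infty}ng(\delta_{1/n}x)$, and $\operatorname{Re}P\ge0$.

A vector $v\in\mathbb R^d$ is a *period* of $P$ if $P(\cdot+v)=P$. The periods form a linear subspace, since a polynomial $t\mapsto P(x+tv)-P(x)$ that vanishes on $\mathbb Z$ vanishes identically. Every period is a zero of $P$.

**Proposition 4.** *For a germ $g$, the following are equivalent.*

*(a) $g$ is ordinary.*

*(b) In every linear coordinate system and for every admissible weight, each real zero of $\operatorname{Re}P$ is a period of $P$.*

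*(c) There are $0\le k\le d$, linear coordinates $(x',x'')$ and positive integers $m_1,\dots,m_k$ with the following properties. Every monomial $x'^\alpha x''^\beta$ of $g$ satisfies $\sum_j\alpha_j/(2m_j)\ge1$. The sum $P(x')$ of the terms with equality and $\beta=0$ satisfies $\operatorname{Re}P(x')>0$ for $x'\ne0$.*

*(d) There are $0\le k\le d$, linear coordinates, positive integers $m_j$ and constants $c,C>0$ such that, near $0$,*
$$
c\sum_{j\le k}x_j^{2m_j}\le\operatorname{Re}g(x)\le|g(x)|\le C\sum_{j\le k}x_j^{2m_j}.
$$

The case $k=0$ means $g\equiv0$. The successive lowering of weights in the proof is in the spirit of Catlin's multitype [C] and Schulz's normal form for convex functions [S].

**Proof.** (a)⇒(b). Rescaling (1) gives
$$|P(x+y)|\le C(\operatorname{Re}P(x)+\operatorname{Re}P(y))\qquad(x,y\in\mathbb R^d).$$
If $\operatorname{Re}P(v)=0$, induction gives $P(lv)=0$ for all $l\in\mathbb N$. Thus $|P(x+lv)|\le C\operatorname{Re}P(x)$ for all $l$. The polynomial $t\mapsto P(x+tv)$ is therefore constant.

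(b)⇒(c). By (b), the zero set of $\operatorname{Re}P$ equals the space of periods of $P$, for every principal part $P$.

A *stage of rank $k$* consists of linear coordinates $(x',x'')\in\mathbb R^k\times\mathbb R^{d-k}$ and an admissible weight $(w',\lambda,\dots,\lambda)$ such that:

- $\lambda\le w_j$ for all $j\le k$;
- the principal part is a polynomial $P(x')$ in $x'$ alone, with $\operatorname{Re}P(x')>0$ for $x'\neq0$.

To obtain a first stage, give all variables weight $\frac12$. Then choose coordinates in which the period space of the quadratic part of $g$ is $\{x'=0\}$.

Given a stage, suppose that $g$ contains monomials $x'^\alpha x''^\beta$ with $w'\cdot\alpha<1$. Each has $\beta\neq0$ by admissibility. Each also has $w'\cdot\alpha+\lambda|\beta|>1$, because the principal part does not involve $x''$. Take the maximum
$$
\mu=\max\frac{1-w'\cdot\alpha}{|\beta|}
$$
over these monomials. It is attained, since only finitely many $\alpha$ occur and the quotient tends to $0$ as $|\beta|\to\infty$. Thus $0<\mu<\lambda$.

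The weight $(w',\mu,\dots,\mu)$ is admissible. Its principal part $Q$ does depend on $x''$, and $Q(x',0)=P(x')$. The period space $L=\{\operatorname{Re}Q=0\}$ is invariant under the new dilations $\delta_r$. If $(v',v'')\in L$, then, since $\mu<w_j$ for $j\le k$,
$$
(0,v'')=\lim_{r\to0}r^{-\mu}\delta_r(v',v'')\in L .
$$
Hence $(v',0)\in L$, so $\operatorname{Re}P(v')=0$ and $v'=0$. Thus $L$ is a subspace of $\{x'=0\}$, and it is a proper one because $Q$ depends on $x''$.

A linear change of the variables $x''$ preserves all weights. We use one to make $L$ the span of the last $d-k_1$ coordinate vectors, where $k_1>k$. This is a stage of rank $k_1$.

After at most $d$ steps we reach a stage at which every monomial has $w'\cdot\alpha\ge1$. For $j\le k$, the restriction of $P$ to the $j$th axis is a monomial of degree $1/w_j$ whose real part is positive away from $0$. So $1/w_j$ is an even integer $2m_j$. This proves (c).

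(c)⇒(d). Take $w_j=1/(2m_j)$ for $j\le k$ and $w_j=0$ otherwise, so that $\rho=\sum_{j\le k}x_j^{2m_j}$. By (3), for some $\eta>0$,
$$
g(x)=\sum_{w\cdot\alpha=1}a_\alpha(x'')x'^\alpha+O(\rho^{1+\eta})=P(x')+o(\rho)\qquad(x\to0). \tag{5}
$$
Homogeneity and compactness give $\operatorname{Re}P\asymp|P|\asymp\rho$.

(d)⇒(a). Use $(x_j+y_j)^{2m_j}\le4^{m_j}(x_j^{2m_j}+y_j^{2m_j})$. ∎

If $0$ is an isolated zero of $\operatorname{Re}g$, then $k=d$. In that case (5) says that the point is of positive homogeneous type in the sense of [RSC].

## 3. The logarithmic lower bound

If $\sup|F|>1$, then $\|F^n\|_A\ge\sup|F|^n$ grows exponentially. So assume that $|F|\le1$ and that some $g=g_\theta$ is not ordinary. We prove that $\|F^n\|_A\ge c\log n$ for large $n$, by finding a fixed amount of Fourier mass in each of about $\log n$ disjoint annuli.

By Proposition 4, there are linear coordinates, an admissible weight $w$ with principal part $P$, and a vector $v$ with $\operatorname{Re}P(v)=0$ that is not a period of $P$.

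**Step 1: rescaling $P$ along the orbit of $v$.** Write
$$
P(v+x)-P(v)=\sum_{\alpha\ne0}b_\alpha x^\alpha .
$$
All terms have weight at most $1$, and those of weight $1$ sum to $P(x)$.

Some nonzero term has weight less than $1$. Otherwise $\nabla P(v)=0$, because all $w_j<1$. Euler's identity $P(v)=\sum w_jv_j\partial_jP(v)$ would then give $P(v)=0$, and $v$ would be a period. Therefore
$$
\kappa:=\max_{b_\alpha\ne0}\frac{1-w\cdot\alpha}{|\alpha|}>0 .
$$
By homogeneity,
$$
P(\delta_rv+r^{-\kappa}x)-rP(v)=\sum_{\alpha\neq0} b_\alpha r^{1-w\cdot\alpha-\kappa|\alpha|}x^\alpha\longrightarrow S(x)\qquad(r\to\infty), \tag{6}
$$
where $S$ is a nonconstant polynomial.

**Step 2: passing to $F^n$.** For $y\in\mathbb R^d$, define
$$
H_n(y)=F(\theta)^{-n}e^{-in\omega\cdot\delta_{1/n}y}F(\theta+\delta_{1/n}y)^n .
$$
Then $|H_n|\le1$, and $H_n(y)=\int e^{iy\cdot\xi}\,d\mu_n(\xi)$ for a discrete measure $\mu_n$ of total variation $\|F^n\|_A$. Put
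$$
U_{n,r}(x)=e^{rP(v)}H_n(\delta_rv+r^{-\kappa}x).
$$
Since $P(v)$ is purely imaginary, $|U_{n,r}|\le1$.

Let $\nu=\eta/(2+2\eta)$, with $\eta$ as in (4). Fix $x$, let $1\le r\le n^\nu$, and put $y=\delta_rv+r^{-\kappa}x$. Then $\rho(y)\le C_xr$. For large $n$, (2) and (4) give $H_n(y)=e^{-ng(\delta_{1/n}y)}$ and
$$
|ng(\delta_{1/n}y)-P(y)|\le Cn^{-\eta}\rho(y)^{1+\eta}\le C'_x\,n^{-\eta/2}.
$$
Together with (6), this shows that
$$
U_{n,r}(x)\to e^{-S(x)}\qquad\text{as }r\to\infty\text{ with }r\le n^\nu. \tag{7}
$$

**Step 3: mass in annuli.** The function $e^{-S}$ is bounded and nonconstant, so it is not a polynomial. Its distributional Fourier transform is therefore not supported in $\{0\}$. Hence there is a Schwartz function $\psi$ with $\int e^{-S}\psi\ne0$ such that $\check\psi(\xi)=\int\psi(x)e^{ix\cdot\xi}dx$ is supported in an annulus $R^{-1}\le|\xi|\le R$.

By (7) and dominated convergence, there are $r_0\geq1$ and $c_1>0$ such that, whenever $r_0\le r\le n^\nu$,
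$$
c_1\le\Big|\int U_{n,r}\psi\Big|\le\int|\check\psi(r^{-\kappa}\xi)|\,d|\mu_n|(\xi)\le\|\check\psi\|_\infty\,|\mu_n|\big(\{R^{-1}r^\kappa\le|\xi|\le Rr^\kappa\}\big).
$$
Take $r=r_0q^j$, $j=0,1,\dots$, where $q^\kappa>R^2$. The corresponding annuli are disjoint. For large $n$, at least $c_2\log n$ of these values satisfy $r\le n^\nu$. Summing over them gives $\|F^n\|_A=\|\mu_n\|\ge c\log n$. ∎

## 4. Sufficiency, and the criterion for Dirichlet series

For $h(x)=\int e^{ix\cdot\xi}f(\xi)\,d\xi$, put $\|h\|_{A(\mathbb R^d)}=\|f\|_{L^1}$. This norm is invariant under invertible affine changes of variable and under multiplication by $e^{i\omega\cdot x}$. Integration by parts gives
$$
\|h\|_{A(\mathbb R^d)}\le C\sum_{|\gamma|\le d+1}\|\partial^\gamma h\|_{L^1}. \tag{8}
$$

If $h$ is supported in a ball of radius $1$, its periodization has $A(\mathbb T^d)$-norm at most $C\|h\|_{A(\mathbb R^d)}$. Indeed, $h=\int\chi_0(x)e^{ix\cdot\xi}f(\xi)\,d\xi$ for a smooth cutoff $\chi_0$, and $\sum_{l\in\mathbb Z^d}|\widehat{\chi_0}(l-\xi)|$ is bounded in $\xi$.

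**Sufficiency in Theorem 2.** Let $g=g_\theta$ be ordinary. Use the coordinates of Proposition 4(c), with $w_j=1/(2m_j)$ for $j\le k$ and $w_j=0$ otherwise. Let $\chi$ be smooth and supported sufficiently near $0$, and put
$$
g_n(x)=ng(\delta_{1/n}x),\qquad h_n(x)=\chi(\delta_{1/n}x)e^{-g_n(x)} .
$$
On the support of $h_n$, the variable $x''$ is bounded, and $\operatorname{Re}g_n\ge c\rho$ by (5). For $|\gamma|\le d+1$ we have
$$\partial^\gamma g_n=n^{1-w\cdot\gamma}(\partial^\gamma g)\circ\delta_{1/n}.$$
This is bounded if $w\cdot\gamma\ge1$. If $w\cdot\gamma<1$, it is $O(\rho^{1-w\cdot\gamma})$ by (3). Hence
$$
|\partial^\gamma h_n|\le C(1+\rho)^{d+1}e^{-c\rho}\,\mathbf 1_{\{|x''|\le C\}},
$$
uniformly in $n$. By (8), $\|h_n\|_{A(\mathbb R^d)}$ is bounded. By invariance and (2), so is $\|\chi(\cdot-\theta)F^n\|_A$.

If all the $g_\theta$ are ordinary, finitely many such cutoffs can be chosen to sum to $1$ near the compact set $\{|F|=1\}$. The remaining part of $F^n$ is supported where $|F|\le1-\varepsilon$. It tends to $0$ with all its derivatives, hence in $A(\mathbb T^d)$. Thus $\sup_n\|F^n\|_A<\infty$. ∎

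**The equivalences in Theorem 1.** By unique factorization, $\|n^{-\phi}\|=\|e^{-tG}\|_A$, where $t=\log n$. Put $F=e^{-G}$. Since $\|e^{\tau G}\|_A\le e^{\|G\|_A}$ for $|\tau|\le1$,
$$
e^{-\|G\|_A}\|F^{\lfloor t\rfloor}\|_A\le\|n^{-\phi}\|\le e^{\|G\|_A}\|F^{\lfloor t\rfloor}\|_A .
$$
We have $|F|\le1$ exactly when $\operatorname{Re}G\ge0$. In that case $\nabla G$ is purely imaginary at the zeros of $\operatorname{Re}G$, and the germs in (2) are those in condition 2. So condition 2 implies $\sup_n\|n^{-\phi}\|<\infty$, while its failure implies $\|n^{-\phi}\|\ge c\log\log n$ for large $n$. Theorem 0 completes the proof. ∎

## 5. Sharpness, effectivity and examples

### Sharpness

Let $F_*(x,y)=1-\sin^2(x/2)\sin^2(y/2)$. Its modulus equals $1$ exactly on the two coordinate circles. At their points other than the origin, the germ satisfies Proposition 4(d) with $k=m_1=1$.

At the origin, $g=x^2y^2a(x,y)$ with $a$ analytic and positive. This germ vanishes on both axes, so (1) fails. Hence $\|F_*^n\|_A\ge c\log n$.

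For the reverse bound, Section 4 leaves only $\chi e^{-ng}$ to estimate, where $\chi$ is a cutoff near the origin. Choose $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and $J$ with $2^J\le\sqrt n<2^{J+1}$. On the support of $\chi$,
$$
1=\sum_{j=0}^{J-1}\big(\beta(2^jx)-\beta(2^{j+1}x)\big)+\beta(2^Jx).
$$
In the piece of index $j\le J$, substitute $x=2^{-j}X$ and $y=2^jn^{-1/2}Y$. Both scale factors are at most $1$, and
$$ng=X^2Y^2\,a(2^{-j}X,2^jn^{-1/2}Y).$$
For $j<J$ we have $\frac12\le|X|\le2$, so the piece and its derivatives have uniform Gaussian decay in $Y$. For $j=J$, both $X$ and $Y$ are bounded. By (8), each of the $J+1$ pieces has norm $O(1)$. Thus $\|F_*^n\|_A\asymp\log n$.

With $z_1=e^{ix}$ and $z_2=e^{iy}$, we have $z_1z_2F_*=z_1z_2-\frac1{16}(1-z_1)^2(1-z_2)^2$. So $\phi_*$ corresponds to $\Phi=1-z_1z_2z_3F_*$. Expanding in powers of $z_3$ gives
$$
\|n^{-\phi_*}\|=e^{-t}\sum_{l\ge0}\frac{t^l}{l!}\|F_*^l\|_A\asymp\log t,\qquad t=\log n .
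$$
The upper bound follows from Jensen's inequality, and the lower bound from the concentration of the Poisson distribution. This completes the proofs of Theorems 1 and 2.

### Effectivity

**Corollary 5.** *For each $N$, the set of $(c_1,\dots,c_N)\in\mathbb C^N$ such that $\varphi=\sum_{l\le N}c_ll^{-s}$ satisfies $\sup_n\|n^{-\varphi}\|<\infty$ is real semialgebraic. Membership is decidable when the $c_l$ are algebraic.*

**Proof.** Restrict $g_\theta$, or any of its partial derivatives, to a line through $0$. The result is a sum of at most $N$ exponentials and an affine function. It solves a monic linear differential equation of order $N+2$, so it vanishes identically if its first $N+2$ Taylor coefficients vanish.

Consequently, in Proposition 4(c) we have $2m_j\le N+1$, and the absence of monomials $x'^\alpha x''^\beta$ of weight less than $1$ need only be checked for $|\beta|\le N+1$. Thus (c) involves only a bounded number of Taylor coefficients. Their real and imaginary parts are polynomials over $\mathbb Q$ in $\operatorname{Re}c_l$, $\operatorname{Im}c_l$, $\cos\theta_j$, $\sin\theta_j$ and the entries of the coordinate change. Condition 2 of Theorem 1 is therefore a first-order formula over the real field. Apply the Tarski–Seidenberg theorem. ∎

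### A two-prime example

For integers $a,b\ge1$, let
$$
\phi(s)=7-4\cdot2^{-s}+4^{-s}-4\cdot3^{-s}+9^{-s}-(2^a3^b)^{-s}.
$$
With $u=ax+by$, we have $\operatorname{Re}G=2(1-\cos x)^2+2(1-\cos y)^2+1-\cos u$. Its only zero is the origin, where
$$
\operatorname{Re}g\asymp u^2+x^4,\qquad g=-\tfrac{2i}3(x^3+y^3)+O(u^2+x^4).
$$
So $g$ is ordinary exactly when $u$ divides $x^3+y^3$. Hence $C_\phi$ is bounded if and only if $a=b$.

### Infinitely many primes

Let $f(z)=(1-z)+\frac14(1-z)^2$ and $\phi(s)=\sum_jj^{-2}f(p_j^{-s})$. Then $\operatorname{Re}f(e^{ix})=(1-\cos x)(1-\frac12\cos x)\asymp x^2$ on $[-\pi,\pi]$. Summing over $j$ shows that (1) holds at the only contact point in $\mathbb T^\infty$.

However, $\|n^{-\phi}\|=\prod_j\|e^{-tj^{-2}f}\|$, where $t=\log n$. The coefficients of $e^{-\tau f}$ sum to $1$, and its $z^2$ coefficient is $e^{-5\tau/4}(\frac98\tau^2-\frac14\tau)$. So every factor is at least $1$, and those with $\frac1{10}\le tj^{-2}\le\frac15$ are at least $1+c$. There are $\asymp\sqrt t$ such factors, and $C_\phi$ is unbounded.

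## 6. Proof of Theorem 3

Let $A_m=\mathbb C[z_3]/(z_3^m-1)$, with the $\ell^1$ norm of the representative of degree less than $m$. This is the Wiener algebra of the group of $m$th roots of unity. We first build elements of $A_m$ with the required behaviour on one range of integers $n$. We then insert them into a symbol near a point where its real part tends to infinity.

**Lemma 6.** *Given $N\ge2$ and $0<\varepsilon<1$, there are $m$ and $\Gamma\in A_m$ such that $b(t)=\|e^{-t\Gamma}\|_{A_m}$ satisfies*
$$
b(\log n)\le\varepsilon\quad(2\le n\le N),\qquad\max_{n\ge2}b(\log n)=1,\qquad\lim_{t\to\infty}b(t)=0.
$$

**Proof.** Choose a prime $p>N$ and $M$ with $2^{1-M}\le\varepsilon$. For even $m$, the indicator $\mathbf 1_E$ of $m/2$ consecutive roots of unity has norm $D\ge c\log m$. Choose $m$ so that $D>p^M+1$.

Kronecker's theorem gives a real $\tau$ with $|n^{-i\tau}-1|\le1/D$ for $n\le N$ and $|p^{-i\tau}-1|\ge1$. For $\Gamma=M+i\tau\mathbf 1_E$,
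$$
e^{-t\Gamma}=e^{-tM}\big(1+(e^{-it\tau}-1)\mathbf 1_E\big).
$$
Thus $b(\log n)\le2n^{-M}\le\varepsilon$ for $2\le n\le N$, while $b(\log p)>1$ and $b(t)\le(1+2D)e^{-tM}$. Now increase $M$, keeping $E$ and $\tau$ fixed, until the maximum equals $1$. ∎

We work in $A^+(\mathbb T^3)$. Put $\Phi_0=-\log(a(1-z_1))$, where $a>0$. For $0<t\le1$, the series $(1-z_1)^t$ has norm $2$ and its coefficients are continuous in $t$, so it is norm continuous in $t$. Taking powers shows that $t\mapsto e^{-t\Phi_0}$ is norm continuous on $(0,\infty)$, with $\|e^{-t\Phi_0}\|\le2(2a)^t$. Fix $a$ so small that this bound is at most $\frac1{10}$ for $t\ge\log2$.

Let $\mathcal P$ be the set of polynomials in $z_1,z_2,z_3$ that vanish on $\{z_1=1\}$.

**Lemma 7.** *Let $\Psi=\Phi_0+R$ with $R\in\mathcal P$. Let $\Gamma\in A_m$, let $I\subset(0,\infty)$ be compact, and let $\varepsilon>0$ and $0<r<1$. There is $R'\in\mathcal P$ with $|R'|\le\varepsilon$ on $r\overline{\mathbb D}^3$ and*
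$$
\Big|\,\|e^{-t(\Psi+R')}-e^{-t\Psi}\|-\|e^{-t\Gamma}\|_{A_m}\Big|\le\varepsilon\qquad(t\in I).
$$

**Proof.** Let $E_\sigma=e^{-\sigma(1-z_2)}e^{-\sigma(1-z_2z_3^m)}$ for $\sigma>0$. It has norm $1$. Since the Poisson distribution is unimodal, both $(1-z_2)E_\sigma$ and $(1-z_2z_3^m)E_\sigma$ have norm at most $2\max_le^{-\sigma}\sigma^l/l!$, which tends to $0$ as $\sigma\to\infty$.

Let $\pi$ be reduction modulo $z_2=1$, $z_3^m=1$. It is a contractive homomorphism onto $A_m$, and $\pi E_\sigma=1$. For a polynomial $f(z_2,z_3)$, the difference between $f$ and the representative of $\pi f$ lies in the ideal generated by $1-z_2$ and $1-z_2z_3^m$. Hence
$$
\|\pi f\|\le\|fE_\sigma\|\le\|\pi f\|+o(1).
$$
By density, $\|fE_\sigma\|\to\|\pi f\|$ uniformly on compact subsets of $A^+(\mathbb T^2)$.

Put $h_K=\frac K2(1+z_3^m)-\Gamma(z_3)$. Since $e^{-tK}e^{tz_2h_K}=E_{tK/2}\,e^{-tz_2\Gamma}$, we obtain
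$$
e^{-tK}\|e^{tz_2h_K}-1\|\longrightarrow\|e^{-t\Gamma}\|_{A_m}\qquad(K\to\infty), \tag{9}
$$
uniformly on $I$.

For an integer $q\ge2$ and a multiple $L$ of $q$, set
$$
\zeta=e^{2\pi i/q},\quad K=\operatorname{Re}\Phi_0(\zeta),\quad u=\frac1L\sum_{l=0}^{L-1}(\bar\zeta z_1)^l,\quad R'=-uz_2h_K .
$$
Then $u(1)=0$, so $R'\in\mathcal P$. Let $D_t=e^{-tR'}-1$. All powers of $u$ have norm $1$, so expansion in $z_2$ gives
$$\|D_t\|=\|e^{tz_2h_K}-1\|.$$
Also, $D_t$ is $u$ times an element of norm at most $e^{t\|h_K\|}$.

Fix $q$ and let $L\to\infty$. Then $R'\to0$ locally uniformly on $\mathbb D^3$. Since $\|(z_1-\zeta)u\|=2/L$, we have $\|(f-f|_{z_1=\zeta})u\|\to0$ for polynomials $f$, and hence uniformly on compact subsets of $A^+(\mathbb T^3)$. Therefore, uniformly on $I$,
$$
\big\|e^{-t\Psi}D_t-e^{-t\Phi_0(\zeta)}e^{-tR(\zeta,\cdot)}D_t\big\|\to0. \tag{10}
$$

As $q\to\infty$, we have $K\to\infty$ and $\|R(\zeta,\cdot)\|\to0$. By (9), the norm of the second term in (10) then tends to $\|e^{-t\Gamma}\|_{A_m}$, uniformly in $L$ and in $t\in I$. The first term is $e^{-t(\Psi+R')}-e^{-t\Psi}$. It remains to choose $q$ large and then $L$ large. ∎

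**Proof of Theorem 3.** Let $\varepsilon_j=2^{-j}/50$ and $N_1=2$. We construct $\Phi_j\in\Phi_0+\mathcal P$ inductively, with $\|e^{-t\Phi_j}\|\to0$ as $t\to\infty$.

Given $\Phi_{j-1}$ and $N_j$, take $\Gamma_j$ and $b_j$ from Lemma 6 for $(N_j,\varepsilon_j)$. Choose $T_j>\log N_j$ such that $b_j(t)\le\varepsilon_j$ and $\|e^{-t\Phi_{j-1}}\|\le\varepsilon_j$ for $t\ge T_j$. Apply Lemma 7 to $\Phi_{j-1}$ and $\Gamma_j$, with $I=[\log2,2T_j]$, $\varepsilon=\varepsilon_j$ and $r=1-2^{-j}$. Put
$$\Phi_j=\Phi_{j-1}+R',\qquad N_{j+1}=\lceil e^{T_j}\rceil.$$

On $[T_j,2T_j]$ we have $\|e^{-t\Phi_j}\|\le3\varepsilon_j$. Submultiplicativity gives $\|e^{-t\Phi_j}\|\le(3\varepsilon_j)^{\lfloor t/T_j\rfloor}$ for all $t\ge T_j$. This continues the induction. It also shows that
$$
d_j(n):=\|n^{-\Phi_j}-n^{-\Phi_{j-1}}\|\quad\text{satisfies}\quad|d_j(n)-b_j(\log n)|\le4\varepsilon_j\quad\text{for all }n\ge2 .
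$$
Consequently:

- $d_j(n)\le5\varepsilon_j$ for $n\notin(N_j,N_{j+1}]$;
- $d_j(n)\le1+4\varepsilon_j$ for all $n$;
- $d_j(n_j)\ge1-4\varepsilon_j$ for some $n_j\in(N_j,N_{j+1}]$.

The $\Phi_j$ converge locally uniformly to a holomorphic function $\Phi$ on $\mathbb D^3$. The function $\phi(s)=\Phi(2^{-s},3^{-s},5^{-s})$ is a Dirichlet series that converges absolutely on $\mathbb C_0$.

The intervals $(N_j,N_{j+1}]$ are disjoint and none contains $2$. Moreover $5\sum\varepsilon_j=\frac1{10}$, and $\|n^{-\Phi_0}\|\le\frac1{10}$ for $n\geq2$. Hence $n^{-\Phi_j}\to n^{-\Phi}$ in norm for each $n$, and
$$
\sup_n\|n^{-\phi}\|\le\tfrac65,\qquad\|n_j^{-\phi}\|\ge\tfrac45,\qquad\|2^{-\phi}\|\le\tfrac15 .
$$
By Theorem 0, $C_\phi$ is bounded and not compact. The last inequality gives $\operatorname{Re}\phi\ge\log_25>2$. ∎

## 7. Automorphisms

In [BFLQ], the composition automorphisms of $A^+(\mathbb T^\infty)\cong\mathcal A^+$ are determined when they are isometric or satisfy a divisibility hypothesis. The authors ask whether the extra hypothesis can be removed. It can.

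**Proposition 8.** *Every algebra automorphism $T$ of $A^+(\mathbb T^\infty)$ is given by $Tz_j=\epsilon_jz_{\sigma(j)}$, where $\sigma$ is a permutation of $\mathbb N$ and $|\epsilon_j|=1$.*

**Proof.** The algebra is semisimple, so $T$ is continuous. It is induced by a homeomorphism of the spectrum $\overline{\mathbb D}^\infty$ that preserves the Shilov boundary. This boundary is $\mathbb T^\infty$, by the maximum principle and because $\frac12(1+\sum_j2^{-j}\bar\zeta_jz_j)$ peaks at $\zeta\in\mathbb T^\infty$.

Thus $Tz_j$ is unimodular on $\mathbb T^\infty$. Its positive powers have norm at most $\|T\|$, and its negative powers are their conjugates. The Beurling–Helson theorem (see [BFLQ, §3]) says that a function on a connected compact abelian group whose integer powers are bounded in the Wiener algebra is a unimodular multiple of a character. So $Tz_j$ is a unimodular multiple of a monomial.

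The same holds for $T^{-1}$. Hence $T$ induces an automorphism of the monoid of monomials, and this must permute the irreducible elements $z_j$. ∎

## References

[ARV] P. H. Alves, E. Randles, J. M. Valdovinos, *Generalized Gaussian estimates and local limit theorems for discrete convolution powers of complex functions: the $d$-dimensional case*, arXiv:2602.13437 (2026).

[BFLQ] F. Bayart, C. Finet, D. Li, H. Queffélec, *Composition operators on the Wiener–Dirichlet algebra*, J. Operator Theory 60 (2008), 45–70; arXiv:0904.2527.

[C] D. Catlin, *Boundary invariants of pseudoconvex domains*, Ann. of Math. 120 (1984), 529–586.

[F] M. V. Fedoryuk, *On the stability in $C$ of the Cauchy problem for difference and partial differential equations*, USSR Comput. Math. Math. Phys. 7 (1967), no. 3, 48–89.

[GH] J. Gordon, H. Hedenmalm, *The composition operators on the space of Dirichlet series with square summable coefficients*, Michigan Math. J. 46 (1999), 313–329.

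[LQR] D. Li, H. Queffélec, L. Rodríguez-Piazza, *On composition operators on the Wiener algebra of Dirichlet series*, arXiv:2212.06685 (2022).

[N] D. J. Newman, *Homomorphisms of $l_+$*, Amer. J. Math. 91 (1969), 37–46.

[RSC] E. Randles, L. Saloff-Coste, *Convolution powers of complex functions on $\mathbb Z^d$*, Rev. Mat. Iberoam. 33 (2017), 1045–1121; arXiv:1507.03501.

[S] H. Schulz, *Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms*, Indiana Univ. Math. J. 40 (1991), 1267–1275.

[T] V. Thomée, *Stability of difference schemes in the maximum-norm*, J. Differential Equations 1 (1965), 273–292.
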